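\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\vdim}{vdim}
\def\field{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\sys{\mathcal{L}}

\begin{document}

\title{Nef special systems on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dumnicki asserts that Laface's conjecture on special linear
systems on $\FF_n$ holds for points of equal multiplicity $m\leq 8$. We show
that the conjecture fails for every $m\geq 3$ and holds for $m\leq 2$. For
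every $m$ we prove an amended statement outside an explicit finite set of
systems. No computer calculation is used.
\end{abstract}

\maketitle

\section{Homogeneous systems on Hirzebruch surfaces}

The main theorem of \cite{Dum} asserts that Conjecture \ref{conj} below, due to
Laface \cite[Conjecture 2.6]{Laf}, holds when all imposed points have the same
multiplicity $m\leq 8$. \emph{This theorem cannot be proved as stated, because it
is false for $3\leq m\leq 8$.} The counterexamples are given in Theorem
\ref{counter}. They also contradict the case $m=3$ claimed in
\cite[Section 7]{Laf}, and the conjecture of Jacob and Sebastian
\cite[Conjecture 1.4(a)]{JS} that effective nef systems are non-special. In
\cite{JS} Laface's conjecture is proved for at most $n+5$ very general points on
$\FF_n$. Our first example has $n+7$ points.

We then prove that the conjecture holds for $m\leq 2$, and that for every $m$ an
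amended version holds outside an explicit finite set of systems (Theorem
\ref{main}). For $m\geq3$ we do not settle this finite set, so the amended
version is not proved here in full, even for $m\leq 8$. In \cite{Dum} the
passage to a finite set is made separately for each $m\leq 8$, by machine
enumeration of diagrams, rank computations and earlier results on plane curves.
Our argument needs none of these, but it leaves a much larger finite set.

We work over an algebraically closed field $\field$ of characteristic $0$. On
$\FF_n$ let $F$ be a fiber, let $\Gamma$ be a section with $\Gamma^2=-n$, and put
$H=\Gamma+nF$. Thus $H^2=n$, $H\cdot F=1$ and $H\cdot\Gamma=0$. The class $aF+bH$
is nef exactly when $a,b\geq 0$, and then
$$h^0(aF+bH)=\chi(aF+bH)=\tfrac12(b+1)(2a+2+nb).$$
Every effective class becomes nef after removing fixed copies of $\Gamma$, so we
always assume $a,b\geq0$. For $n=0$ we name the rulings so that $a\geq b$.

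Let $X$ be the blow-up of $\FF_n$ at general points $p_1,\dots,p_r$, with
exceptional curves $E_1,\dots,E_r$. We identify a class on $X$ with its complete
linear system and write
$$L=\sys_n(a,b;m^{\times r})=aF+bH-m\textstyle\sum E_i .$$
Put $\vdim L=\chi(L)-1=h^0(aF+bH)-1-r\binom{m+1}{2}$ and
$\edim L=\max\{\vdim L,-1\}$. The system is \emph{special} if $\dim L>\edim L$.
A \emph{$-1$-curve} is a smooth rational curve on $X$ of self-intersection $-1$.

\begin{definition}[\cite{Laf,Dum}]\label{proc}
Let $L$ be non-empty. As long as $\Gamma$ or some $-1$-curve meets the current
class negatively, subtract that curve. Denote the final class by $M(L)$. The
system $L$ is \emph{$-1$-special} if $\edim M(L)>\edim L$.
\end{definition}

Only fixed components are subtracted, and
$\chi(D-C)=\chi(D)-(D\cdot C+1)$ for a smooth rational curve $C$. Hence $h^0$ is
constant during the procedure and $\chi$ never decreases, so that
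$$\edim L\leq\edim M(L)\leq\dim L .$$
The order of the steps is irrelevant. Indeed, let one run end at $M=L-Z$, and let
another have reached $L-Z'$ with $Z'\leq Z$. If $(L-Z')\cdot C<0\leq M\cdot C$,
then $C$ is a component of $Z-Z'$, so the inequality $Z'\leq Z$ persists.

In \cite{Dum} the $E_i$ are not counted among the $-1$-curves. This makes no
difference. If some $E_i$ first became removable after subtracting a $-1$-curve
$E$, then $E+E_i$ would be fixed, although $\chi(E+E_i)=1+E\cdot E_i\geq2$.

\begin{conjecture}[Laface, homogeneous case]\label{conj}
Every special system $\sys_n(a,b;m^{\times r})$ is $-1$-special.
\end{conjecture}

\begin{example}\label{first}
Take $L=\sys_9(0,4;3^{\times16})$. We impose $96$ conditions on a space of
dimension $h^0(4H)=95$, so $\edim L=-1$. Since $\dim|H+3F|=16$, there is a
$-1$-curve $E=H+3F-\sum E_i$, and
$$L=3E+\Gamma,\qquad L\cdot E=-3+3=0,\qquad L\cdot\Gamma=9-9=0 .$$
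So $L$ is non-empty, hence special. It is also nef, hence $M(L)=L$.
\end{example}

\begin{theorem}\label{counter}
For all $c\geq m\geq3$ the system
$$\sys_{mc}\big(0,m+1;m^{\times(mc+2c+1)}\big)$$
is nef and special, and therefore not $-1$-special. The same holds for
$\sys_9(0,8;6^{\times16})$ and $\sys_8(0,11;8^{\times15})$.
\end{theorem}

\begin{proof}
Let $m,k,c,n$ be positive integers with $kn=mc$ and $kc\geq m$. Put
$r=n+2c+1=\dim|H+cF|$. Some member of $|H+cF|$ passes through
$p_1,\dots,p_r$. A reducible member contains a fiber, so the reducible members
form a family of dimension at most $1+\dim|H+(c-1)F|=r-1$. None of them passes
through $r$ general points. Our curve is thus a section, and its strict transform
$E=H+cF-\sum E_i$ is irreducible, with $E^2=-1$ and $E\cdot\Gamma=c$. Now
$$L:=\sys_n(0,m+k;m^{\times r})=mE+k\Gamma,\qquad
L\cdot E=kc-m\geq0,\qquad L\cdot\Gamma=0 .$$
Hence $L$ is effective and nef. No effective class meets it negatively, so
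$M(L)=L$. From $\chi(mE)=1-\binom m2$ and $(L-i\Gamma)\cdot\Gamma=in$ we get
$$\vdim L=k+n\binom k2-\binom m2 .$$
For $k=1$ and $m\geq3$ this is negative. For $(m,k,c,n)=(6,2,3,9)$ it equals
$-4$, and for $(8,3,3,8)$ it equals $-1$.
\end{proof}

\begin{remark}
The decomposition $3E+\Gamma$ comes from Laface's example
$\sys_6(0,4;3^{\times11})$, which is the case $m=3$, $c=2$. There $L\cdot E=-1$,
so the procedure can start. For $c\geq3$ it cannot.

The gap in \cite[Proposition 4.1]{Laf} and \cite[Proposition 29]{Dum} lies in the
case $b=m+1$. Both proofs pass from $L$ to $L-\Gamma$ when $\Gamma$ is a fixed
component, whereas Definition \ref{proc} allows this only for a negative
intersection number. The last two systems of Theorem \ref{counter} have
$b\geq m+2$, so the statement also fails in the range treated in \cite{Dum} by
computer.
\end{remark}

The natural repair is to allow $\Gamma$ to be subtracted freely. A maximum of this
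kind already appears, for collinear points in the plane, in
\cite[Conjecture 16]{Dum}.

\begin{conjecture}\label{amended}
For every non-empty $L=\sys_n(a,b;m^{\times r})$ there is $j\geq0$ such that
$L-j\Gamma$ is non-empty and $\dim L=\edim M(L-j\Gamma)$.
\end{conjecture}

\begin{theorem}\label{main}
Let $L=\sys_n(a,b;m^{\times r})$.
\begin{enumerate}
\item If $b\leq m$, then Conjecture \ref{amended} holds for $L$ with $j=0$, and
hence so does Conjecture \ref{conj}. If $b=m+1$, then Conjecture \ref{amended}
holds for $L$ with $j\leq1$.
\item If $b\geq m+2$ and $a+nb\geq(m+3)^4/4$, then $L$ is non-special.
\item If $m\leq2$, then Conjecture \ref{conj} holds for $L$.
\end{enumerate}
In particular, for each $m$ Conjecture \ref{amended} holds for all but finitely
many systems.
\end{theorem}

General simple points never give a special system, so from now on $m\geq2$.

\section{Systems of small degree on the fibers}\label{small}

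Here we prove Theorem \ref{main}(1). As in \cite[Section 4]{Laf} we use
elementary transformations, but we perform them at all the points at once.

Let $E_i'=F-E_i$ be the strict transform of the fiber through $p_i$. Contracting
these $-1$-curves gives a morphism $\sigma\colon X\to Y$ onto a Hirzebruch
surface. The points $q_i=\sigma(E_i')$ lie on $\overline\Gamma=\sigma(\Gamma)$,
and $\sigma^*\overline\Gamma=\Gamma+\sum E_i'$. If $Y$ has a negative section, we
denote it by $\overline S$ and its strict transform by $S$.

\begin{lemma}\label{section}
Either $S=\Gamma$, or $S=\sigma^*\overline S$ and $S$ is a $-1$-curve.
\end{lemma}

\begin{proof}
If $S\neq\Gamma$, then $S$ comes from a section in $|H+cF|$, $c\geq0$, through $s$
of the points $p_i$. By generality $s\leq n+2c+1$. The curve $S$ meets exactly
$r-s$ of the $E_i'$, so
$$0>\overline S{}^2=(n+2c-s)+(r-s).$$
This forces $n+2c-s=-1$ and $s=r$.
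\end{proof}

Let $L$ be non-empty. Since $L\cdot E_i'=b-m$, we have
$$L=\sigma^*D-(b-m)\textstyle\sum E_i'$$
for an effective class $D$ on $Y$. Subtracting $\overline S$ as long as it meets
the class negatively, we write $D=P+t\overline S$ with $P$ nef (and $t=0$ if
$Y=\FF_0$). Then $h^0(D)=h^0(P)=\chi(P)$.

\begin{proposition}\label{bm}
If $b\leq m$, then $\dim L=\edim M(L)$.
\end{proposition}

\begin{proof}
The procedure removes each $E_i'$ exactly $m-b$ times and reaches $\sigma^*D$. If
$t>0$, then $\sigma^*D\cdot S=D\cdot\overline S<0$, so by Lemma \ref{section} it
may remove $S$. It then removes those $E_i'$ for which $q_i\in\overline S$, and
reaches $\sigma^*(D-\overline S)$. Repeating this gives $M(L)=\sigma^*P$, for
which $h^0=\chi$.
\end{proof}

\begin{proposition}\label{bm1}
Let $b=m+1$. If $\Gamma$ is a fixed component of $L$, then
$\dim L=\edim M(L-\Gamma)$. Otherwise $\dim L=\edim M(L)$.
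\end{proposition}

\begin{proof}
The first claim is Proposition \ref{bm} for $L-\Gamma=\sys_n(a+n,m;m^{\times r})$.
Assume that $\Gamma$ is not fixed, that is,
$h^0(D-\overline\Gamma)=h^0(L-\Gamma)<h^0(L)$.

The system $L$ consists of the members of $|D|$ through $q_1,\dots,q_r$. Any $r$
distinct points of $\overline\Gamma$ arise in this way from some $r$ points of
$\FF_n$: blow them up and contract the strict transforms of their fibers. General
points of $\overline\Gamma$ impose independent conditions on $|D|$ until
$\overline\Gamma$ becomes fixed. So semicontinuity gives
$$h^0(L)\leq\max\{h^0(D)-r,\ h^0(D-\overline\Gamma)\},$$
and therefore $h^0(L)\leq\chi(P)-r$.

If $t>0$, then $\overline S$ is fixed in $|D|$ while $\overline\Gamma$ is not. By
Lemma \ref{section}, $S=\sigma^*\overline S$ is then a $-1$-curve with
$L\cdot S=-t$. For any $t$, the procedure may thus begin by passing to
$\sigma^*P-\sum E_i'$. Hence $\chi(M(L))\geq\chi(P)-r\geq h^0(L)$.
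\end{proof}

\section{Diagrams and three reductions}

The idea of imposing one point at a time by deleting monomials from a diagram is
the reduction method of Dumnicki and Jarnicki \cite{DJ}, also used in
\cite{Dum}. Our reductions differ from theirs in that the rows are sorted after
each step. The sorting rests on the Wronskian argument familiar from the
transversality lemma of Ciliberto and Miranda \cite{CM}.

Put $N=\binom{m+1}2$ and $z_+=\max\{z,0\}$. For a finite-dimensional space
$V\subset\field[x,y]$, let $h_r(V)$ be the dimension of the subspace of
polynomials with multiplicity at least $m$ at $r$ general points. This is the
minimum over all choices of $r$ points. The number $h_r(V)$ is monotone in $V$,
invariant under affine changes of coordinates, and upper semicontinuous in
families of spaces of constant dimension.

\begin{definition}
A \emph{diagram} is a finite sequence of integers
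$\lambda=(\lambda_0\geq\lambda_1\geq\dots\geq0)$, called its \emph{rows}. We
identify it with the span of the monomials $x^iy^j$, $0\leq i<\lambda_j$, of
dimension $|\lambda|=\sum\lambda_j$. Its \emph{columns} have heights
$\#\{j:\lambda_j>i\}$, $0\leq i<\lambda_0$. It is \emph{non-special} if
$h_r(\lambda)=(|\lambda|-rN)_+$ for all $r$.
\end{definition}

On the affine plane $\FF_n\setminus(\Gamma\cup F)$ the sections of $aF+bH$ form
the diagram with rows $a+1+n(b-j)$, $0\leq j\leq b$. It has $a+1$ columns of
height $b+1$, and $n$ columns of each height $1,\dots,b$.

\begin{definition}
A \emph{row reduction} subtracts $\delta=(m,m-1,\dots,1,0,\dots,0)$ from the
sequence of rows and sorts the result. A \emph{column reduction} does the same to
the sequence of column heights. For a diagram with $m+2$ rows, a \emph{pair
reduction} subtracts $\pi=(m,m,m-1,\dots,m-1)$ from the rows and sorts the result.
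A reduction is \emph{permitted} if no entry becomes negative.
\end{definition}

Note that $|\delta|=N$ and $|\pi|=2N$.

\begin{proposition}\label{red}
Let $\mu$ be a permitted reduction of $\lambda$. Then
$h_{r+1}(\lambda)\leq h_r(\mu)$ for a row or column reduction, and
$h_{r+2}(\lambda)\leq h_r(\mu)$ for a pair reduction. In particular, if $\mu$ is
non-special, then so is $\lambda$.
\end{proposition}

\begin{proof}
First let $V=\bigoplus y^jU_j$ with $U_j\subset\field[x]$, and let $\nu$ be the
sorted sequence of the numbers $\dim U_j$. We claim that
\begin{equation}\label{compress}
h_r(V)\leq h_r(\nu).
\end{equation}
Choose $x_0$ at which none of the Wronskians of the $U_j$ vanishes. Then $U_j$ has
a basis with vanishing orders $0,1,\dots,\dim U_j-1$ at $x_0$. Substitute
$x_0+tx$ for $x$ and let $t\to0$. The space $U_j$ tends to the space of
polynomials of degree less than $\dim U_j$. The same degeneration with $x$ and
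$y$ exchanged now pushes all columns down and produces $\nu$. This proves
\eqref{compress}.

For a row reduction, put one point at the origin. The remaining space is spanned
by monomials and has $\lambda_j-\delta_j$ of them in row $j$, so \eqref{compress}
applies. Column reductions follow by symmetry.

For a pair reduction, put two points at $(0,0)$ and $(t,s)$, where $st\neq0$.
Write an element of $\lambda$ as
$$f=\sum_{j=0}^{m+1}f_j(x)\,y^j(y-s)^{m+1-j}.$$
Using the local coordinates $y/(y-s)$ and $(y-s)/y$, we see that $f$ has
multiplicity at least $m$ at both points exactly when each $f_j$ is divisible by
$$x^{(m-j)_+}(x-t)^{(j-1)_+}.$$
This polynomial has degree $m$ for $j=0,m+1$, and degree $m-1$ otherwise. As
$t\to0$, every limit of such polynomials $f$ has the form $x^{m-1}g$ with $g(0,y)$
divisible by $y(y-s)$. Letting next $s\to0$, we find that $g(0,y)$ is divisible by
$y^2$. The elements of $\lambda$ of this last form are spanned by monomials, with
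$\lambda_j-\pi_j$ of them in row $j$. Again \eqref{compress} applies.

The last assertion follows, since a subset of a set of points imposing independent
conditions also imposes independent conditions.
\end{proof}

\begin{example}
The system $\sys_2(2,3;3^{\times4})$, considered in \cite[Section 4]{Dum}, is
empty by four row reductions:
$$(9,7,5,3)\to(6,5,4,3)\to(3,3,3,3)\to(3,2,1,0)\to(0,0,0,0).$$
\end{example}

We say that a non-increasing sequence $(\lambda_0,\dots,\lambda_k)$ of integers
has a \emph{jump at $s$}, where $1\leq s\leq k$, if
$\lambda_{s-1}-\lambda_s\geq2$. The next lemma controls arbitrarily long sequences
of reductions.

\begin{lemma}\label{jump}
Let $\varepsilon$ be $\delta$ or $\pi$, and let $\mu$ be obtained by sorting
$\lambda-\varepsilon$. If $\mu$ has a jump at $s$, then so does $\lambda$, and the
$s$ largest entries of $\lambda-\varepsilon$ are its first $s$ entries.
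\end{lemma}

\begin{proof}
The sequence $\nu=\lambda-\varepsilon$ satisfies $\nu_j\leq\nu_{j-1}+1$. So an
entry $\leq\mu_s$ is never immediately followed by an entry $\geq\mu_{s-1}$. Hence
the $s$ large entries come first, and
$\lambda_{s-1}-\lambda_s\geq\nu_{s-1}-\nu_s\geq2$.
\end{proof}

\section{Non-speciality of large systems}

We use column reductions to reach $m+2$ rows, row reductions to remove the jumps,
and pair reductions to finish. Call a diagram with $m+2$ rows \emph{balanced} if
$\lambda_0-\lambda_{m+1}\leq1$.

\begin{lemma}\label{balanced}
If $\lambda$ is balanced and $r$ is even, then $h_r(\lambda)=(|\lambda|-rN)_+$.
\end{lemma}

\begin{proof}
The balanced diagrams form a chain under inclusion, and $\pi$ is one of them. If
$\lambda\subset\pi$, then $h_2(\lambda)\leq h_2(\pi)=0$. Otherwise the pair
reduction of $\lambda$ is permitted and balanced, and we use induction.
\end{proof}

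\begin{lemma}\label{end}
A diagram with $m+2$ rows and no jumps is non-special if
$$\lambda_{m+1}\geq m+\tfrac14(m-1)(m+1)(m+2).$$
\end{lemma}

\begin{proof}
If $r$ is odd, begin with a row reduction, which lowers the last row by at most
$m$. An even number of points remains. By Lemma \ref{jump} no reduction creates a
jump, so the excess $\sum_j(\lambda_j-\lambda_{m+1})$ is at most $\binom{m+2}2$.
While the diagram is not balanced we have $\lambda_1>\lambda_{m+1}$. A pair
reduction then lowers the last row by $m-1$ and the excess by $2$. So at most
$(m+1)(m+2)/4$ pair reductions, all permitted, lead to a balanced diagram, and
Lemma \ref{balanced} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
\emph{Step 1.} Start from the diagram of $aF+bH$, and apply column reductions as
long as the greatest height $T$ is at least $m+3$. The sequence of heights has no
jumps, and by Lemma \ref{jump} it never acquires one. Hence the $m$ columns
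affected by a step have height at least $T-m\geq3$ afterwards. All steps are thus
permitted, and the number of columns remains $a+1+nb$.

Call a column \emph{low} if its height is at most $m+2$. A \emph{run} is a set of
columns of heights $i,i+1,\dots,m+2$, one of each, for some $1\leq i\leq m+2$.
Since $b\geq m+2$, the low columns initially form $n$ runs. There are three kinds
of steps.
\begin{itemize}
\item If $T\geq2m+3$, no low column is changed or created.
\item If $T\leq2m+2$ and all $m$ affected columns have height $T$, their new
heights are $T-m,\dots,T-1$. This adds one run to the low columns.
\item Every other step has $m+3\leq T\leq2m+2$ and lowers $T$. There are at most
$m$ such steps, and each changes $m$ columns.
\end{itemize}
Let $\lambda\in\Z^{m+2}$ be the final diagram. Its columns are obtained from some
number $\rho$ of runs by adding at most $m^2$ and deleting at most $m^2$ low
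columns. Thus $(m+2)\rho+m^2\geq(m+3)^4/4$, which gives
\begin{equation}\label{rho}
4\rho\geq m^3+10m^2+9m+2 .
\end{equation}
Put $\ell=\rho-2m^2$.

\emph{Step 2.} For $1\leq s\leq m+1$ define a linear form on $\Z^{m+2}$ by
$$\Phi_s(\mu)=\sum_{j\geq s}\mu_j-\theta_s|\mu|,\qquad
\theta_s=\frac{(m+1-s)(m-s)}{(m+1)m}.$$
The constant $\theta_s$ is chosen so that $\Phi_s(\delta)=0$. A column of height
$h$ contributes $\varphi(h)=(h-s)_+-\theta_sh$ to $\Phi_s$. Put
$\kappa_s=\varphi(m+2)$.

With $u=s/(m+2)$ we have $\theta_s\leq(1-u)^2\leq(1-u)/(1+u)$. It follows that
$\kappa_s>0$ and that $\min\varphi=-s\theta_s\geq-\kappa_s$. As $\varphi$ is convex
and $\varphi(0)=0$, we get $|\varphi(h)|\leq\kappa_s$ for every low column.
Moreover $\varphi(h)/h$ is non-decreasing and
$\varphi(1)+\dots+\varphi(m)=\Phi_s(\delta)=0$. So all sums
$\varphi(i)+\dots+\varphi(m+1)$ are non-negative, and each run contributes at
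least $\kappa_s$. By Step 1,
\begin{equation}\label{lower}
\Phi_s(\lambda)\geq\ell\kappa_s .
\end{equation}
On the other hand, a non-increasing $\mu\in\Z^{m+2}$ with mean
$\overline\mu=|\mu|/(m+2)$ satisfies
\begin{equation}\label{upper}
\Phi_s(\mu)\leq\overline\mu\,\kappa_s,
\end{equation}
with equality only if $\mu$ is constant. In particular $\overline\lambda\geq\ell$.

\emph{Step 3.} Apply row reductions to $\lambda$, allowing negative entries for the
moment, and stop at the first sequence $\mu$ with $\overline\mu\leq\ell$. Each
reduction lowers the mean by less than $m/2$, so $\overline\mu>\ell-m/2$.

Suppose that $\mu$ has a jump at $s$. By Lemma \ref{jump}, applied backwards, no
sorting has mixed the first $s$ entries with the others. Since
$\Phi_s(\delta)=0$, this and \eqref{lower} give
$$\Phi_s(\mu)=\Phi_s(\lambda)\geq\ell\kappa_s\geq\overline\mu\,\kappa_s .$$
As $\mu$ is not constant, this contradicts \eqref{upper}. So $\mu$ has no jumps,
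and by \eqref{rho}
$$\mu_{m+1}\geq\overline\mu-(m+1)>\rho-2m^2-\tfrac32m-1
\geq m+\tfrac14(m-1)(m+1)(m+2).$$
The smallest entry never increases under a reduction, so all our reductions were
permitted. Lemma \ref{end} and Proposition \ref{red} complete the proof.
\end{proof}

\section{Double points}

It remains to prove Theorem \ref{main}(3). Let $m=2$. The case $b\leq2$ is
Proposition \ref{bm}.

\smallskip
{\bf Case $b=3$.} By Proposition \ref{bm1} it suffices to show that $\Gamma$ is not
a fixed component of a special system $L$. If it were, then
$$h^0(L-\Gamma)=h^0(L)\geq\chi(L)+1=\chi(L-\Gamma)+a+2 .$$
Apply Section \ref{small} to $L-\Gamma$, and write
$L-\Gamma=\sigma^*(P+t\overline S)$. Intersecting with $F$ gives $t\leq2$. Since
$(L-\Gamma)\cdot\Gamma\geq0$, either $t=0$ or $S\neq\Gamma$. By Lemma
\ref{section} we get $h^0(L-\Gamma)-\chi(L-\Gamma)=\binom t2\leq1$, a
contradiction.

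\smallskip
{\bf Case $(n,a,b)=(1,0,4)$.} These are plane quartics. One column reduction and
three row reductions give
$$(5,4,3,2,1)\to(5,4,3)\to(3,3,3)\to(3,2,1)\to(1,1,1).$$
So $h_4=3$ and $h_6=0$, and only $r=5$ can give a special system. That system is
twice the $-1$-curve given by the conic through five points, and it is
$-1$-special.

\smallskip
{\bf All other cases with $b\geq4$.} We show that the diagram is non-special. It
has at least five columns. Apply column reductions until all heights are at most
$4$. The heights never have a jump, so each step has the form
$$(T,T)\to(T-1,T-2)\quad\text{or}\quad(T,T-1)\to(T-2,T-2),\qquad T\geq5 .$$

Some column of height $4$ remains at the end. Otherwise the heights before the last
step would be $(5,4,\dots)$, where the dots stand for entries at most $3$. This is
not the initial sequence, since $(n,a,b)\neq(1,0,4)$. Its only possible
predecessors are $(6,6,\dots)$ and $(5,5,5,\dots)$, and both have a jump.

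There are still exactly $n$ columns of height $1$ and $n$ of height $2$. So $n$ row
reductions lead to $(u,u,u,v)$ with $u=a+1+n(b-2)\geq3$ and $v\geq1$. If
$u\geq v+2$, two row reductions replace $u$ by $u-2$. We thus reach either
$(3,3,3,1)$ or a balanced diagram of size at least $7$.

The first of these is non-special by a row reduction and a pair reduction:
$$(3,3,3,1)\to(3,2,1,1)\to(1,0,0,0).$$
In the balanced case, pair reductions bring the size between $5$ and $10$. Even $r$
is covered by Lemma \ref{balanced}. The case $r=1$ holds because the diagram
contains $\delta$. Finally, the balanced diagram of size $9$ has $h_3=0$, since
$$(3,2,2,2)\to(2,2,1,1)\to(0,0,0,0).$$
Hence the smaller balanced diagrams have $h_3=0$, and the one of size $10$ has
$h_3=1$ and $h_4=0$. This covers all odd $r$. \qed

\end{document}
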